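# The Lyapunov exponent determines the statistical complexity of quasiperiodically forced damped systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistical complexity of the snapshot attractor of the quasiperiodically forced damped pendulum in the limit of fine resolution. The result holds for all parameters, almost every forcing phase and every ensemble with a density. At most times the snapshot has local dimension $1+L/(L+p)$ on orbits with Lyapunov exponent $L>0$, and dimension $0$ on orbits with $L<0$; here $p$ is the damping rate. The complexity $\mathcal H(1-\mathcal H)$ therefore jumps from zero to its largest possible value at the onset of chaos. We assume neither noise nor the existence of a natural invariant measure.

**Keywords:** statistical complexity, Shannon entropy, snapshot attractor, Kaplan–Yorke formula, on-off intermittency

## 1 Introduction

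Many measures of complexity are designed to vanish for both perfect order and complete disorder, an idea emphasized by Grassberger [1]. López-Ruiz, Mancini and Calbet (LMC) [2] obtained such a measure by multiplying the entropy by a distance from the uniform distribution. Other distances lead to the measures of Shiner, Davison and Landsberg [3] and to the family described by Martin, Plastino and Rosso [4].

For a driven system, a natural distribution to study is the snapshot attractor [5]: an ensemble of trajectories with a common forcing, seen at one instant. Near a transition to chaos its size shows on-off intermittency, and its mean size has been reported to scale linearly with the Lyapunov exponent $L$ [6, 7]. Fülöp [8] computed the LMC complexity of the snapshots of the quasiperiodically forced pendulum at a given scale. She found numerically that it follows the dispersion of the ensemble as the damping varies.

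We replace this numerical relation by an exact one. For an ensemble with exponent $L>0$, we prove that at most times and at fine resolution
$$
\mathcal H\to\frac12\Big(1+\frac{L}{L+p}\Big),\qquad 
\mathcal H(1-\mathcal H)\to\frac14-\frac{L^2}{4(L+p)^2},
$$
where $\mathcal H$ is the normalized entropy. Both limits are zero when $L<0$. We also treat coexisting attractors and three other measures of complexity.

The quantity $1+L/(L+p)$ is the Kaplan–Yorke dimension [9]. Young [10] proved this formula for Sinai–Ruelle–Bowen (SRB) measures of surface diffeomorphisms. Ledrappier and Young [11] proved it for independent random maps with nondegenerate noise. Neither result describes an ensemble evolving under quasiperiodic forcing.

For a single $C^\infty$ surface diffeomorphism, Burguet [12] showed that almost every point with a positive upper exponent lies in the basin of an SRB measure; see also [13]. Ben Ovadia and Burguet [14] extended this to higher dimensions. Their basin theorem excludes zero exponents, and the forcing phase always contributes one. We therefore prove the basin theorem that we need. We follow Burguet's scheme of times with bounded geometry, stable holonomy and density points, but use complex discs in place of his reparametrization lemma.

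Section 2 defines the measures of complexity. Section 3 introduces the pendulum and proves the basin theorem. Section 4 determines the complexity of the snapshots and relates it to on-off intermittency.

## 2 Complexity

The phase space is the cylinder with coordinates $x=(\phi,v)$. An *ensemble* is a probability measure $\mu_0$ with a density, carried by a forward invariant annulus $A=\{|v|\le R\}$. Let $X_0$ have law $\mu_0$, and let $X_n$ be its $n$th image under the Poincaré map. The law $\mu_n$ of $X_n$ is the *snapshot*.

### 2.1 Statistical complexity

For $r\ge1$, divide $A$ into a grid of $N=\lceil e^r\rceil^2$ equal rectangles. Write $[x]_r$ for the cell containing $x$, and $w_1,\dots,w_N$ for the masses of the cells under $\mu_n$.

**Information measure.** For a random variable $Y$ with finitely many values, let $i(Y)$ be minus the logarithm of the probability of the value it takes. Its entropy is $\mathcal S(Y)=\mathbb E\,i(Y)$. Put
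$$
I_n(r)=i([X_n]_r),\qquad \mathcal S_n(r)=\mathbb E I_n(r),\qquad \mathcal H=\mathcal S_n(r)/\log N .
$$
If $Y'$ takes at most $k(Y)$ values once $Y$ is given, then
$$
\mathbb E\big(i(Y,Y')-i(Y)-\log k(Y)\big)^+\le1 .\tag{1}
$$
If $i_E$ and $\mathbb E_E$ are computed conditionally on an event $E$ of probability $w>0$, then
$$
i\le i_E+\log(1/w)\ \text{ on }E,\qquad \mathbb E_E(i_E-i)^+\le1 .\tag{2}
$$
Both bounds on expectations follow from $t^+\le e^t$, because the corresponding exponential has mean at most $1$.

**Disequilibrium measure.** The Euclidean, Kullback and Wootters disequilibria [4] are
$$
\mathcal Q_E=\frac{N\sum w_i^2-1}{N-1},\qquad 
\mathcal Q_K=1-\mathcal H,\qquad 
\mathcal Q_W=\frac{\arccos\sum\sqrt{w_i/N}}{\arccos N^{-1/2}} .
$$
Let $\mathcal Q_J$ be the Jensen–Shannon divergence between $(w_i)$ and the uniform distribution, divided by its value at a point mass.

**Measure of statistical complexity.** For $*=E,K,W,J$, put $\mathcal C_*=\mathcal H\,\mathcal Q_*$. Then $\mathcal C_E$ is the normalized LMC complexity, and $\mathcal C_K=\mathcal H(1-\mathcal H)$ is the measure of [3].

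### 2.2 Time evolution

Snapshots need not converge as $n\to\infty$, so we use the upper time average $\langle a_n\rangle=\limsup_T T^{-1}\sum_{n<T}a_n$. We write
$$
a_n(r)\Rightarrow a\quad\text{if}\quad\lim_{r\to\infty}\big\langle|a_n(r)-a|\big\rangle=0 .
$$
For bounded quantities this means that, at fine resolution, $a_n(r)$ is close to $a$ except at a small fraction of times. This convergence is preserved by continuous functions.

## 3 Driven system

We study the pendulum of [7, 8], with the forcing phase $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$ made explicit:
$$
\dot\phi=v,\qquad \dot v=p\{K+V[\cos(\omega_1t+\theta)+\cos\omega_2t]+\cos\phi-v\}.\tag{3}
$$
Here $p>0$ and $K,V$ are arbitrary, and $\omega_1,\omega_2>0$ have irrational ratio. Put $\tau=2\pi/\omega_2$, $\alpha=\omega_1\tau$ and $b=p\tau$. Let $F_\theta$ be the time-$\tau$ map, and define
$$
\Phi(\theta,x)=(\theta+\alpha,F_\theta x),\qquad F^n_\theta=F_{\theta+(n-1)\alpha}\circ\dots\circ F_\theta .
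$$
We omit the phase when it is clear, and lift maps to $\mathbb R^2$ when convenient. Three properties will be used.

* **(P1)** $\det DF_\theta=e^{-b}$.
* **(P2)** Every sufficiently large annulus is forward invariant.
* **(P3)** There are $0<\delta\le1$ and $B\ge2$ such that $F_\theta^{\pm1}$ extend holomorphically to $\{x\in\mathbb C^2:|\operatorname{Im}x|<2\delta\}$. They depend continuously on $\theta$, and their first two derivatives are bounded there by $B$.

The first is Liouville's formula. The second holds for $R\ge|K|+2|V|+1$. For the third, $|\operatorname{Im}\cos\phi|\le\sinh|\operatorname{Im}\phi|$ and Gronwall's inequality keep $|\operatorname{Im}\phi|\le1$ for $|t|\le\tau$ when $\delta$ is small. The variational equations then have bounded coefficients.

Put $\lambda(\theta,x)=\lim n^{-1}\log\|DF^n_\theta(x)\|$ when the limit exists, and $L=\lambda/\tau$. Call $(\theta,x)$ *stable* if this limit exists and is negative. Call it *chaotic* if the lower limit is positive.

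The *basin* of an invariant probability $\nu$ is the set of points $z$ with $n^{-1}\sum_{k<n}\delta_{\Phi^kz}\to\nu$. The measure is *physical* if its basin has positive Lebesgue measure. Basins are disjoint, so there are at most countably many physical measures.

**Theorem 1.** *Lebesgue almost every chaotic point $z$ lies in the basin of an ergodic physical measure $\nu_z$. Moreover, $\lambda(z)$ exists and equals the top Lyapunov exponent of $\nu_z$.*

### 3.1 Perturbation of an orbit

The two lemmas here are forms of Lyapunov's stability theorem and of Pesin's absolute continuity theorem [15]. We prove them because we need them for one fixed sequence of maps.

Fix $\theta$ and an orbit $x_k$. Let $D_k$ be the derivative at $x_k$, and put $D_{k,j}=D_{k-1}\cdots D_j$. For a vector $\mathbf e\ne0$ put $J_k=|D_{k,0}\mathbf e|$. In oriented orthonormal frames with first vector along $D_{k,0}\mathbf e$,
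$$
D_k=\begin{pmatrix}J_{k+1}/J_k&a_k\\0&e^{-b}J_k/J_{k+1}\end{pmatrix},\qquad |a_k|\le B .\tag{4}
$$
The nonzero entries of $D_{k,j}$ are therefore
$$
\frac{J_k}{J_j},\qquad e^{-b(k-j)}\frac{J_j}{J_k},\qquad \sum_{i=j}^{k-1}a_ie^{-b(i-j)}\frac{J_kJ_j}{J_{i+1}J_i}.\tag{5}
$$
The unit vectors with $J_k<k^{-2}\|D_{k,0}\|$ form a set of measure $O(k^{-2})$. By the Borel–Cantelli lemma, almost every unit vector satisfies
$$
\log J_k=\log\|D_{k,0}\|+O(\log k).\tag{6}
$$

**Lemma 1.** *If $(\theta,x)$ is stable, then $x$ has a neighbourhood $U$ with $\operatorname{diam}F^n_\theta U\to0$.*

*Proof.* Put $\eta=|\lambda|/20$ and choose $\mathbf e$ satisfying (6). By (P1), $-b-\lambda\le\lambda$. Hence (5) gives $\|D_{k,j}\|\le Ce^{\lambda(k-j)+5\eta k}$. The deviation $y_k$ of another orbit satisfies $y_{k+1}=D_ky_k+O(|y_k|^2)$, so
$$
|y_k|\le C_1e^{(\lambda+5\eta)k}\Big(|y_0|+\sum_{j<k}e^{-\lambda j}|y_j|^2\Big).
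$$
Since $\lambda+10\eta<0$, induction gives $|y_k|\le2C_1e^{(\lambda+5\eta)k}|y_0|$ for small $y_0$. ∎

**Lemma 2.** *Let $h:[-\frac12,\frac12]\to\mathbb R^2$ be a $C^2$ curve. Suppose that $n^{-1}\log|(F^n_\theta h)'(u)|\to\lambda>0$ for $u$ in a set $E_0$ of positive length. Then there is $c_0>0$ with the following property. On every curve $\tilde h$ sufficiently $C^1$-close to $h$, the points that have exponent $\lambda$ and are forward asymptotic to a point of $h(E_0)$ have parameters of outer length at least $c_0$.*

*Proof.* Put $\eta=\lambda/20$, $x_k=F^kh(u)$ and $\mathbf e=h'(u)$. Choose a compact set $E\subset E_0\cap(-\frac12,\frac12)$ of positive length on which
$$
C^{-1}e^{(\lambda-\eta)k}\le J_k\le Ce^{(\lambda+\eta)k}\qquad(k\ge0).
$$
The constants below are uniform in $u\in E$. Since $J_j/J_i\le Ce^{2\eta j}$ for $i\ge j$, formula (5) gives $\|D_{k,j}\|\le Ce^{4\eta j}J_k/J_j$.

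*Perturbed products.* There is $\varepsilon_1>0$ such that, if $|\mathbf w-\mathbf e|\le\varepsilon_1$ and $\|\tilde D_k-D_k\|\le\varepsilon_1e^{-5\eta k}$ for $k<n$, then
$$
J_n/2\le|\tilde D_{n-1}\cdots\tilde D_0\mathbf w|\le2J_n .\tag{7}
$$
Indeed, the vectors $\mathbf w_k=\tilde D_{k-1}\cdots\tilde D_0\mathbf w$ satisfy
$$
\mathbf w_n-D_{n,0}\mathbf e=D_{n,0}(\mathbf w-\mathbf e)+\sum_{j<n}D_{n,j+1}(\tilde D_j-D_j)\mathbf w_j .
$$
By induction, the right side has norm at most $C\varepsilon_1J_n\sum_j e^{-\eta j}\le J_n/2$.

*Shadowing.* Let $\|\tilde h-h\|_{C^1}\le\varepsilon^2$ with $\varepsilon$ small. Consider pairs $(t,(y_k))$ with $|t|\le\varepsilon$ and $|y_k|\le\varepsilon e^{-\lambda k/2}$. Define
$$
q_0=\tilde h(u+t)-h(u)-t\mathbf e,\qquad q_{k+1}=F(x_k+y_k)-x_{k+1}-D_ky_k ,
$$
so that $|q_k|\le C\varepsilon^2e^{-\lambda k}$. In the frames of (4), the linear system $\hat y_0=\hat t\mathbf e+q_0$, $\hat y_{k+1}=D_k\hat y_k+q_{k+1}$ has the solution
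$$
\hat y_k^\perp=\sum_{j\le k}e^{-b(k-j)}\frac{J_j}{J_k}q_j^\perp,\qquad
\hat y_k^\parallel=-\sum_{j\ge k}\frac{J_k}{J_{j+1}}\big(a_j\hat y_j^\perp+q_{j+1}^\parallel\big),\qquad
\hat t=\frac{\hat y_0^\parallel-q_0^\parallel}{J_0}.
$$
These are bounded by $C\varepsilon^2e^{-(\lambda-2\eta)k}$, $C\varepsilon^2e^{-(\lambda-4\eta)k}$ and $C\varepsilon^2$ respectively. So $(t,y)\mapsto(\hat t,\hat y)$ maps our set of pairs into itself. The set is convex and compact in the product topology, and the map is continuous. The Schauder–Tychonoff theorem gives a fixed point. Writing $\pi(u)=u+t$, we get
$$
|F^k\tilde h(\pi(u))-F^kh(u)|\le\varepsilon e^{-\lambda k/2}.\tag{8}
$$
Applying (7) to all $\mathbf w$ near $\mathbf e$ shows that $\tilde h(\pi(u))$ has exponent $\lambda$.

*Length of $\pi(E)$.* Choose $\varepsilon_2\ll\varepsilon_1$, shrink $E$ to diameter at most $\varepsilon_2$, and take $\varepsilon\ll\varepsilon_2$. For distinct $u,u'\in E$, put $\Delta=|u-u'|$ and $\tilde\Delta=|\pi(u)-\pi(u')|$. We claim that $\tilde\Delta\ge\Delta/8$, and may assume $\tilde\Delta\le\Delta$.

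Let $n\ge0$ be the largest integer with $\Delta e^{(\lambda+6\eta)n}\le\varepsilon_2$. The difference of two orbits evolves by the mean of $DF$ over the segment joining them. Apply this to the pair $h(u),h(u')$ and to the pair $\tilde h(\pi(u)),\tilde h(\pi(u'))$. By (7), (8) and induction on $k\le n$, both segments have length at most $2J_k\Delta$ and lie within $C\varepsilon_2e^{-5\eta k}$ of $x_k$. Thus (7) applies up to time $n$, and with (8) it gives
$$
J_n\Delta/2\le|F^nh(u)-F^nh(u')|\le2J_n\tilde\Delta+2\varepsilon e^{-\lambda n/2}.
$$
By maximality of $n$, we have $J_n\Delta\ge C^{-1}\varepsilon_2e^{-7\eta n}\ge8\varepsilon e^{-\lambda n/2}$. This proves the claim. So $\pi^{-1}$ is $8$-Lipschitz, and we can take $c_0=|E|/8$. ∎

### 3.2 Statistics of the chaotic orbits

*Proof of Theorem 1.* Let $\mathcal R$ be the set of points for which both conclusions hold. It is a Borel set with $\Phi^{-1}\mathcal R=\mathcal R$.

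Suppose the theorem is false. By (6) and Fubini's theorem, there are a line $\gamma(s)=x_0+s\mathbf e$ with $|\mathbf e|=1$, a bounded interval $I$, a number $c>0$, and a set $Z\subset\mathbb T\times I$ of positive measure on which
$$
(\theta,\gamma(s))\notin\mathcal R,\qquad\liminf n^{-1}\log|g_n'(s)|>2c,\qquad\text{where }g_n=F^n_\theta\circ\gamma .
$$
Let $I'$ be the $\delta$-neighbourhood of $I$, and choose $A\supset\gamma(I')$.

**Step 1: times of bounded geometry.** Let $\rho_n=\rho_n(\theta,s)$ be the largest $\rho\le\delta$ such that
$$
|g_k(u)-g_k(s)|\le\delta\qquad\text{for all }k\le n\text{ and all complex }u\text{ with }|u-s|\le\rho .
$$
By (P3), $g_n$ is holomorphic and satisfies $|g_n-g_n(s)|\le B\delta$ on the disc of radius $\rho_{n-1}$. The Schwarz lemma and Cauchy's estimate give
$$
\rho_{n-1}/B\le\rho_n\le\rho_{n-1},\qquad\rho_n|g_n'(s)|\le\delta .
$$
Call $n\ge1$ *good* if $\rho_n\le e^{-c(n-k)}\rho_k$ for all $k<n$.

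We count good times by Pliss's argument [16]. The sequence $\log(\delta/\rho_n)-cn$ starts at $0$ and, on $Z$, eventually exceeds $cn$. Its running maximum increases only at good times, each time by at most $\log B$. So good times have lower density at least $c/\log B$ on $Z$.

At a good time put $h_{n,\theta,s}(u)=g_n(s+\rho_nu)$. Since $\rho_n\le e^{-c}\rho_{n-1}$, this curve belongs to the set $\mathcal K$ of holomorphic maps $h:\{|u|<e^c\}\to\mathbb C^2$ that are real on the real axis and satisfy
$$
h(0)\in A,\qquad|h-h(0)|\le B\delta,\qquad\max_{|u|\le1}|h(u)-h(0)|=\delta .
$$
We identify lifts of the same curve. By Montel's theorem, $\mathcal K$ is compact and metrizable for locally uniform convergence. It contains no constant map.

Cauchy's estimate on the disc of radius $\rho_{n-k}$ shows that $(\theta+n\alpha,h_{n,\theta,s})$ satisfies the following condition on a pair $(\theta,h)$, for each $k\le n$:
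$$
\big|\big((F^k_{\theta-k\alpha})^{-1}\circ h\big)'(u)\big|\le2\delta e^{-ck}\qquad(-\tfrac12\le u\le\tfrac12).\tag{9}
$$

**Step 2: limit measures.** Define measures on $\mathbb T\times\mathcal K$ and on $\mathbb T\times A$ by
$$
\kappa_T=\frac1T\sum_{n=1}^T\int_Z\mathbf 1_{\{n\text{ good}\}}\,\delta_{(\theta+n\alpha,\,h_{n,\theta,s})}\,d\theta\,ds,\qquad
\nu_T=\frac1T\sum_{n=1}^T\int_{\mathbb T\times I'}\delta_{\Phi^n(\theta,\gamma(s))}\,d\theta\,ds .
$$
Along a subsequence they converge to limits $\kappa$ and $\nu$. The measure $\nu$ is invariant, and $\kappa\ne0$ by Step 1 and Fatou's lemma. Condition (9) is closed for each $k$, so it holds $\kappa$-almost everywhere for all $k$.

We claim that every Borel function $\psi\ge0$ satisfies
$$
\int\!\!\int_{-1/2}^{1/2}\psi(\theta,h(u))\,du\,d\kappa\le16\int\psi\,d\nu .\tag{10}
$$
Fix $\theta$ and $n$, and let $|s-s'|\le\rho_n(s)/2$. On the disc of radius $\rho_n(s)/2$ about $s'$ we have $|g_k-g_k(s')|\le2\delta$ for $k\le n$. The Schwarz lemma gives $\rho_n(s')\ge\rho_n(s)/4$. If $\rho_n(s')\ge\rho_n(s)$, the same argument applies with $s$ and $s'$ exchanged. In all cases the two radii agree within a factor $4$, so
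$$
\int_{\{s:\,|s-s'|\le\rho_n(s)/2\}}\frac{ds}{\rho_n(s)}\le16 .
$$
The substitution $s'=s+\rho_n(s)u$ now proves (10) for $\kappa_T$ and $\nu_T$. It passes to the limit for continuous $\psi$, and hence for Borel $\psi$.

**Step 3: the limit curves.** For $\nu$-almost every $z$, the forward and backward empirical measures converge to the ergodic component $\nu_z$. The two-sided Oseledets theorem also holds at $z$, with the exponents of $\nu_z$.

Let $G$ be the set of points $(\theta,x)$ lying in a basin that meets the fibre over $\theta$ in positive area. This set is Borel and invariant, so $\nu_z(G)=1$ for $\nu$-almost every $z\in G$. Every invariant probability projects to normalized Lebesgue measure on $\mathbb T$. For these $z$ the basin of $\nu_z$ therefore has positive area in almost every fibre, and $\nu_z$ is physical.

By (10), for $\kappa$-almost every $(\theta,h)$, all these properties hold at $(\theta,h(u))$ for almost every $u$. By (9) these points are backward asymptotic, so they have one common component $\nu'$.

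Except at finitely many $u$, the vector $h'(u)$ is nonzero, and by (9) it contracts exponentially in backward time. The two exponents of $\nu'$ have negative sum. Hence the top exponent $\lambda'$ is at least $c$, and $h'(u)$ spans its Oseledets space.

Lemma 2 now applies. Every curve near $h$ meets the basin of $\nu'$, at points of exponent $\lambda'$, for parameters of length at least $c_0$. Apply this to small translates of $h$ in a direction that is not everywhere tangent to $h$. By Fubini's theorem the basin has positive area in the fibre over $\theta$. So the points above belong to $G$, and $\nu'$ is physical.

Define the Borel function $\Psi(\theta,h)=\big|\{u\in[-\frac12,\frac12]:(\theta,h(u))\in\mathcal R\}\big|$. We have shown that
$$
\text{for $\kappa$-a.e. }(\theta,h),\quad\Psi(\theta,\cdot)\text{ has a positive lower bound near }h.\tag{11}
$$

**Step 4: density points.** For almost every $(\theta,s)\in Z$, the point $s$ is a Lebesgue density point of its slice of $Z$. Since $\rho_n\to0$ and $\mathcal R$ is invariant, $\Psi(\theta+n\alpha,h_{n,\theta,s})\to0$ along good times. Therefore $\int\Psi\,d\kappa_T\to0$.

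Put $\Psi_j(\theta,h)=\inf_{\tilde h\in\mathcal K}\{\Psi(\theta,\tilde h)+j\operatorname{dist}(h,\tilde h)\}$. This function satisfies $0\le\Psi_j\le\Psi$. It is Lipschitz in $h$, and Lebesgue measurable in $\theta$ by the measurable projection theorem. So the map $\theta\mapsto\Psi_j(\theta,\cdot)\in C(\mathcal K)$ can be approximated in $L^1$ by continuous maps. The $\theta$-marginals of $\kappa_T$ and $\kappa$ are at most $|I|\,d\theta$, and it follows that
$$
\int\Psi_j\,d\kappa=\lim\int\Psi_j\,d\kappa_T=0 .
$$
But (11) says that $\sup_j\Psi_j>0$ almost everywhere for $\kappa$. This contradicts $\kappa\ne0$. ∎

## 4 The limit of fine resolution

Define
$$
d(x)=1+\frac{L(\theta,x)}{L(\theta,x)+p}\ \text{ at chaotic points},\qquad d(x)=0\ \text{ at stable points}.
$$
By Theorem 1, for almost every $\theta$ this is defined at almost every chaotic point of the fibre.

**Theorem 2.** *There is a set of phases $\theta$ of full measure such that, for every ensemble,*
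$$
\mathbb E\Big[\mathbf 1_{\{X_0\text{ is chaotic or stable}\}}\Big|\frac{I_n(r)}{r}-d(X_0)\Big|\Big]\Rightarrow0 .
$$

In Sections 4.1 and 4.2, $C$ denotes constants depending only on $A$, $B$ and $\delta$.

### 4.1 Entropy production

The next lemma uses Yomdin's polynomial approximation of analytic curves [17]. Burguet [18] proved a related entropy bound for invariant measures.

**Lemma 3.** *Let $\theta$ be arbitrary, and suppose that $\liminf n^{-1}\log\|DF^n_\theta(X_0)\|\ge\lambda$ almost surely. For $m\ge1$ and $r\ge m\log B+C$,*
$$
\liminf_{T\to\infty}\frac1T\sum_{n<T}\mathcal S\big([X_{n+m}]_r\,\big|\,[X_n]_r\big)\ge\lambda m-\log(Cm^3).
$$

*Proof.* We may assume that the cells have diameter at most $\varepsilon=\delta B^{-m}/10$. Let $\gamma$ be a horizontal or vertical unit-speed segment across $A$, and put $g_n=F^n_\theta\circ\gamma$. Call an interval $J$ with centre $s$ *$n$-small* if $g_n$ is holomorphic and $|g_n-g_n(s)|\le\delta$ on the complex disc $|u-s|\le|J|$.

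We claim that, for an $n$-small interval $J$ and a cell $Q$, the set $J\cap g_n^{-1}Q$ is covered by at most $Cm^3$ intervals that are $(n+m)$-small, together with finitely many points.

Rescale $J$ to $[-\frac12,\frac12]$. The Taylor polynomial $P$ of $g_n$, of some degree $q\le Cm$, satisfies $|g_n-P|\le\varepsilon$ on $|u|\le\frac34$. Only one lift of $Q$ can meet $g_n(J)$; choose a point $y$ in it. The set $\{u\in J:|P(u)-y|^2\le4\varepsilon^2\}$ contains $J\cap g_n^{-1}Q$ and has at most $q+1$ components.

On a nondegenerate component $J'$, Markov's inequality for polynomials gives $|P^{(k)}|\le2\varepsilon(2q^2/|J'|)^k$ for $k\ge1$. Hence
$$
|P(u)-y|\le2\varepsilon\exp\big(2q^2|u-s|/|J'|\big)\qquad(s\in J',\ u\in\mathbb C).
$$
Cut $J'$ into $4q^2$ equal pieces. On the disc belonging to each piece, $|g_n-y|\le5\varepsilon$. Since $10\varepsilon B^m=\delta$, each piece is $(n+m)$-small. This proves the claim.

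Now prescribe the cells visited at times $0,m,\dots,(T-1)m$. The parameters with this itinerary are covered, up to a finite set, by $C(Cm^3)^T$ intervals that are $Tm$-small. By Cauchy's estimate, such an interval has length at most $Ce^{-a}$ if $|g'_{Tm}|\ge e^a/\sqrt2$ somewhere on it. Apply Fubini's theorem in both coordinate directions. The points with this itinerary and with $\|DF^{Tm}_\theta\|\ge e^a$ then have area at most $C(Cm^3)^Te^{-a}$.

Take $a=Tm(\lambda-\eta)$ with $\eta>0$. Condition on the event that $\|DF^{Tm}_\theta(X_0)\|\ge e^a$ and the density of $\mu_0$ at $X_0$ is at most $T$. Its probability tends to $1$. Since conditioning does not increase entropy on average,
$$
\liminf_{T}\frac1T\,\mathcal S\big([X_0]_r,[X_m]_r,\dots,[X_{(T-1)m}]_r\big)\ge m(\lambda-\eta)-\log(Cm^3).
$$
By the chain rule, this entropy is at most $\log N+\sum_{k<T}\mathcal S([X_{(k+1)m}]_r\,|\,[X_{km}]_r)$. Repeat the argument starting from $X_1,\dots,X_{m-1}$, average over the starting times, and let $\eta\to0$. ∎

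Taking $m=\lfloor(r-C)/\log B\rfloor$ gives a bound at each finite resolution and for every phase. Under the hypothesis of the lemma, the lower time average of $\mathcal S_n(r)$ is at least $\lambda r/\log B-3\log r-C$.

### 4.2 Dimension of the snapshots

The upper bound below adapts Ledrappier's covering argument [19], and the lower bound adapts Young's [10].

**Lemma 4.** *Let $0<\eta<\lambda$. Suppose that almost surely $(\theta,X_0)$ satisfies the conclusions of Theorem 1, with $|\lambda(\theta,X_0)-\lambda|\le\eta$. Put $d=1+\lambda/(\lambda+b)$. Then*
$$
\limsup_{r\to\infty}\big\langle\mathbb E|I_n(r)/r-d|\big\rangle\le14\eta/\lambda .
$$

*Proof.* Put $f_n^m=\mathbb E\big|\log\|DF^m_{\theta+n\alpha}(X_n)\|-m\lambda\big|$. Each orbit lies in the basin of an ergodic measure whose exponent is within $\eta$ of $\lambda$. The $L^1$ form of Kingman's theorem and dominated convergence give
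$$
\langle f_n^m\rangle\le2\eta m\qquad\text{for all large }m.\tag{12}
$$

*Upper bound.* Fix a large $m$ and put $r'=r+m(\lambda+b)$. Let $x$ be any point of a cell $Q$ of level $r$, and put $\sigma=\|DF^m(x)\|$. On $Q$, the map $F^m$ differs from its linearization at $x$ by $O_m(e^{-2r})$. This is less than $e^{-r'}$ when $r\ge r_0(m)$.

The singular values of $DF^m(x)$ are $\sigma$ and $e^{-bm}/\sigma$. So the number $k(Q)$ of cells of level $r'$ that meet $F^mQ$ is at most $C(1+\sigma e^{m(\lambda+b)})(1+e^{m\lambda}/\sigma)$. Therefore
$$
\log k(Q)\le m(2\lambda+b)+|\log\sigma-m\lambda|+C .
$$
Note that $m(2\lambda+b)=d(r'-r)$. By (1), the quantity $U_n(r)=\mathbb E(I_n(r)-dr)^+$ satisfies
$$
U_{n+m}(r')\le U_n(r)+f_n^m+C .
$$
Average in time, use (12) and iterate in $r$. Letting $m\to\infty$ afterwards gives
$$
\limsup_{r\to\infty}\langle U_n(r)\rangle/r\le2\eta/(\lambda+b).\tag{13}
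$$

*Lower bound.* Fix a large $\Delta$, and put
$$
j=\lfloor\Delta/(\lambda+b)\rfloor,\qquad l=\lfloor\Delta/\lambda\rfloor,\qquad m=j+l .
$$
Let $Q=[X_{n+j}]_{r+\Delta}$ with $r\ge r_0(\Delta)$. In dimension two, $\|(DF^j)^{-1}\|=e^{bj}\|DF^j\|$. By linearization, the sets $F^{-j}Q$ and $F^lQ$ meet at most
$$
C\big(1+e^{bj-\Delta}\|DF^j(X_n)\|\big)^2\quad\text{and}\quad C\big(1+e^{-\Delta}\|DF^l(X_{n+j})\|\big)^2
$$
cells of level $r$, respectively. The joint entropy of $[X_n]_r$ and $[X_{n+m}]_r$ therefore satisfies
$$
\mathcal S_n(r)+\mathcal S\big([X_{n+m}]_r\,\big|\,[X_n]_r\big)\le\mathcal S_{n+j}(r+\Delta)+2f_n^j+2f_{n+j}^l+C .
$$
Let $s(r)$ be the lower time average of $\mathcal S_n(r)$. Lemma 3 and (12) give
$$
s(r+\Delta)\ge s(r)+(\lambda-5\eta)m-\log(Cm^3).
$$
Iterate in $r$, and then let $\Delta\to\infty$. Since $m/\Delta\to d/\lambda$,
$$
\liminf_{r\to\infty}s(r)/r\ge d(1-5\eta/\lambda).\tag{14}
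$$
Finally, $\mathbb E|I_n(r)-dr|=2U_n(r)+dr-\mathcal S_n(r)$. Combine (13) and (14), using $d\le2$. ∎

*Proof of Theorem 2.* Take any $\theta$ for which Theorem 1 holds at almost every chaotic point of the fibre. By (2), conditioning the ensemble on a fixed set of positive mass changes $I_n(r)$ by $O(1)$ in mean, uniformly in $n$ and $r$. Also by (2), a set of mass $w$ contributes at most $w\log N+w\log(1/w)$ to $\mathbb EI_n(r)$. We may thus discard a set of small mass and treat finitely many pieces separately.

Discard the chaotic points with $\lambda(\theta,x)<a$, where $a>0$ is small. Split the remaining chaotic points into finitely many pieces on which the exponent is within $\eta\ll a$ of a constant. Apply Lemma 4 to each piece, let $\eta\to0$, and then let $a\to0$. This proves the chaotic part of the theorem.

By Lemma 1, the stable points are covered, up to arbitrarily small mass, by finitely many sets whose images have diameter tending to zero. For fixed $r$ and large $n$, each image meets at most four cells. Its conditional entropy is then at most $\log4$, which proves the stable part. ∎

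### 4.3 Statistical complexity

**Theorem 3.** *Let $\theta$ be as in Theorem 2, and suppose that $\mu_0$-almost every point is chaotic or stable. Put $\mathcal H_\infty=\frac12\int d\,\mathrm d\mu_0$. Then*
$$
\mathcal H\Rightarrow\mathcal H_\infty,\qquad
\mathcal C_K\Rightarrow\mathcal H_\infty(1-\mathcal H_\infty),\qquad
\mathcal C_W\Rightarrow\mathcal H_\infty,\qquad
\mathcal C_J\Rightarrow\mathcal H_\infty .
$$
*The LMC complexity satisfies $\mathcal C_E\Rightarrow0$ if and only if the ensemble is almost surely chaotic or almost surely stable.*

*Proof.* The first two limits follow from Theorem 2, since $\log N=2r+o(1)$.

Since $\lambda\le\log B$, there is $\beta>0$ with $d\le2-2\beta$. There are at most $e^{(2-\beta)r}=o(N)$ cells with $w_i\ge e^{-(2-\beta)r}$. By Theorem 2, the mass $w'$ outside these cells satisfies $w'\Rightarrow0$. The Cauchy–Schwarz inequality gives $\sum\sqrt{w_i/N}\le o(1)+\sqrt{w'}$, so $\mathcal Q_W\Rightarrow1$.

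Merge the cells into these two groups, which cannot increase the Jensen–Shannon divergence. This shows that the divergence tends to its upper bound $\log2$. Its value at a point mass has the same limit, so $\mathcal Q_J\Rightarrow1$.

For a stable ensemble, $\mathcal C_E\le\mathcal H\Rightarrow0$. For a chaotic ensemble $d\ge1$, so
$$
\textstyle\sum w_i^2=\mathbb E\,e^{-I_n(r)}\Rightarrow0 .\tag{15}
$$
If both types have positive mass, then $\mathcal H_\infty>0$. By Lemma 1, some set of mass $w>0$ shrinks to diameter zero. So $\sum w_i^2\ge w^2/16$ for large $n$, and $\liminf_r\langle\mathcal C_E\rangle\ge\mathcal H_\infty w^2/16>0$. ∎

### 4.4 On-off intermittency

For an ensemble with a single exponent $L\neq0$, Theorem 3 gives the following limits.

| | $\mathcal H,\ \mathcal C_W,\ \mathcal C_J$ | $\mathcal C_K$ | $\mathcal C_E$ |
|---|---|---|---|
| $L<0$ | $0$ | $0$ | $0$ |
| $L>0$ | $\dfrac{2L+p}{2(L+p)}$ | $\dfrac14-\dfrac{L^2}{4(L+p)^2}$ | $0$ |

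The limiting complexity therefore does not follow the linear law reported for the dispersion. As $L/p\downarrow0$, the limit of $\mathcal C_K$ tends to $1/4$, the maximum of $\mathcal H(1-\mathcal H)$, whereas it is zero on the stable side. The peaks of $\mathcal C_E$ seen in [8] cannot survive at fine resolution for an ensemble that is purely chaotic or purely stable.

On the chaotic side the relation can be inverted:
$$
L=p\,\frac{2\mathcal H_\infty-1}{2-2\mathcal H_\infty}.
$$
So one finely resolved snapshot, taken at a typical time, recovers the Lyapunov exponent.

The deep "off" phases are also controlled. Let $S_n=\inf_y(\mathbb E\operatorname{dist}(X_n,y)^2)^{1/2}$ be the dispersion. If $S_n\le e^{-r}$, Chebyshev's inequality puts most of the mass in a bounded number of cells, so $\sum w_i^2$ is bounded below. By (15), every chaotic ensemble satisfies
$$
\lim_{\varepsilon\to0}\big\langle\mathbf 1_{\{S_n\le\varepsilon\}}\big\rangle=0 .
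$$
Thus, however small the positive exponent is, the fraction of time spent in a collapse of depth $\varepsilon$ tends to zero with $\varepsilon$.

## 5 Conclusion

At fine resolution, the entropy and the complexities $\mathcal C_K$, $\mathcal C_W$ and $\mathcal C_J$ of the snapshot attractor are explicit functions of the Lyapunov exponents of the ensemble. The LMC complexity instead detects the coexistence of stable and chaotic orbits. The proofs use only (P1)–(P3) and the unique ergodicity of the rotation. They therefore apply to any finite number of rationally independent frequencies and any real-analytic periodic restoring force.

The results hold for almost every phase, with the time average taken before the resolution limit. They do not cover orbits that are neither chaotic nor stable, such as those with $L=0$. We have not determined the sign of $L$ at particular parameter values, and we neither prove nor disprove the linear law for the mean dispersion.
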